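\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\bar0}}\newcommand{\god}{\mathfrak g_{\bar1}}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
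\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}\newcommand{\fw}{\mathfrak w}\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\AdS}{\mathrm{AdS}}\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Highly supersymmetric Lorentzian manifolds]{Highly supersymmetric Lorentzian manifolds\\ and reductions of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $M$ be a Lorentzian manifold whose Killing spinors generate a Lie superalgebra and fill more than half of a spinor module. No field equations are assumed, and any amount of extended supersymmetry and of R-symmetry is allowed. We prove that, in every dimension from $3$ to $11$, $M$ is locally the base of a Lorentzian submersion from a symmetric space of one of two explicit kinds. If the superalgebra contains a non-compact simple Lie algebra, $M$ is locally $\AdS_p\times X$ or its quotient by a Killing field, where $X$ is a compact rank one symmetric space or a Euclidean space of dimension at most three. This part holds in every dimension. Otherwise the symmetric space is a product of a Cahen--Wallach space, compact Lie groups and round spheres. The normal homogeneous quotients of oscillator groups times compact groups all occur.

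\tableofcontents

\section*{Introduction}

A superization of a homogeneous spin manifold, in the sense of \cite{Sa}, comes from an extension of its Lie algebra of symmetries by spinors. The main examples are the Killing superalgebras of supergravity backgrounds, and \cite{Sa} proposes the study of such extensions as a route to backgrounds with many Killing spinors. A background is \emph{highly supersymmetric} if it has more than half of the possible number. It is then locally homogeneous \cite{FMP1,FH}, and in eleven dimensions it is determined by its superalgebra \cite{FS}.

Beyond homogeneity, the geometry has been studied one theory at a time. Maximally supersymmetric backgrounds were classified in ten and eleven dimensions in \cite{FP}, and for various theories in lower dimensions in \cite{GGHPR,CFS,FeS,BIL,MFS,BF}. Below maximal supersymmetry there are gap theorems and non-existence theorems for anti-de Sitter vacua; see the survey \cite{GGP} and the recent \cite{DGS}.

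The lists show a pattern. The backgrounds of \cite{FP} are symmetric spaces, and \cite{FMP2} raised the possibility that less supersymmetry might force this too. The G\"odel solutions of \cite{GGHPR,HT} and the near-horizon geometry of the rotating five-dimensional black hole are not symmetric. However, the maximally supersymmetric five-dimensional solutions are Kaluza--Klein reductions of symmetric spaces \cite{LMO,CFS}.

This paper shows that the pattern follows from supersymmetry alone. Say that $M$ is a \emph{reduction} of a Lorentzian manifold $\widehat M$ if $M$ is locally the base of a pseudo-Riemannian submersion defined on an open subset of $\widehat M$.

\begin{mainthm}
Every highly supersymmetric Lorentzian manifold of dimension $3\le n\le 11$ is a reduction of a Lorentzian symmetric space.
\end{mainthm}

The theorem applies equally to ungauged, gauged and off-shell supergravity and to rigid supersymmetry, whenever the Killing spinors generate a Lie superalgebra. It is the union of Theorems \ref{B} and \ref{C} below.

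Section \ref{s1} gives the definitions. It isolates the only consequence of high supersymmetry that we use: every null vector is the Dirac current of a Killing spinor. We call this \emph{null-completeness}. It implies that the metric divides an invariant polynomial of the superalgebra.

Section \ref{s2} deduces the following result. It also expresses the metric as a Lorentzian quadratic form in the eigenvalues of the moment map.

\begin{introthm}\label{A}
If $M$ has a null-complete algebra of supersymmetry, then its causal geodesics are orbits of Killing fields, and $R(x,k,k,x)\geq0$ for all null $k$ and all $x\perp k$.
\end{introthm}

Section \ref{s3} treats algebras of \emph{compact type}, those whose even part has a compact Levi subalgebra. By a Cahen--Wallach space we mean here a metric
\begin{equation}\label{CW}\tag{CW}
-2\,du\,\big(dv+\tfrac12\omega(\xi,d\xi)\big)+|d\xi|^2
\end{equation}
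on $\R^2\times\R^m$, with $\omega$ a constant, possibly degenerate, skew form. It is symmetric, being bi-invariant on the product of an oscillator group and a flat factor.

\begin{introthm}\label{B}
Let $M$, of dimension $3\le n\le11$, have a null-complete algebra of supersymmetry of compact type. Then $M$ is a reduction of $W\times X$, where $W$ is a Cahen--Wallach space and $X$ is a product of round spheres and of compact simple Lie groups with bi-invariant metrics.
\end{introthm}

Theorem \ref{converse} shows that the compact groups are unrestricted: the normal homogeneous quotients of oscillator groups times compact groups are all highly supersymmetric.

Section \ref{s4} treats the remaining algebras. These include the superalgebras of anti-de Sitter vacua, and for them the answer is much more rigid.

\begin{introthm}\label{C}
Let $M$, of any dimension $n\geq3$, have a null-complete algebra of supersymmetry that is not of compact type. Then $M$ is locally $\AdS_p\times X$, $p\ge3$, or the quotient of such a product by a spacelike Killing field. Here $X$ is a compact rank one symmetric space or $\R^c$ with $0\le c\le3$.
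\end{introthm}

The Appendix proves three lemmas on compact groups.

The results are local. They do not decide which of the listed spaces solve the field equations of a given theory, and we prove a converse only for the normal homogeneous ones. The bound $n\le 11$ is used only in Lemma \ref{factors}.

Several ideas come from earlier work. Invariant cones in Lie superalgebras are studied in \cite{Ne,NS}. The curvature estimate is a Lorentzian form of the one for $\delta$-homogeneous spaces \cite{BN}, and the treatment of the nilradical is modelled on \cite{Go}. The linearization of the moment map and the little Weyl group are taken from \cite{Kn}. The gradings of Section \ref{s4} are the minimal gradings of \cite{KW}, and the superalgebra of Theorem \ref{converse} is a finite-dimensional relative of those in \cite{KT}.

\medskip
\noindent{\bf Notation.} The signature is $(-,+,\dots,+)$ and spheres have positive curvature. The \emph{mass form} of a Lorentzian manifold is $Q=-g^{-1}$. A covector is \emph{positive} if it is non-zero and non-negative on future causal vectors. ``Conjugate'' refers to inner automorphisms. CROSS means simply connected compact rank one symmetric space.

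\section{Preliminaries on algebras of supersymmetry}\label{s1}

\subsection{Null-completeness}
Let $(M,g)$ be a connected time-oriented Lorentzian manifold of dimension $n\geq3$. Fix $o\in M$ and put $V=T_oM$. All conclusions concern a neighbourhood of $o$.

\begin{definition}
An \emph{algebra of supersymmetry} of $M$ is a finite-dimensional real Lie superalgebra $\g=\gev+\god$ with $\gev=[\god,\god]$, together with an action of $\gev$ on $M$ by Killing fields. We require the field $[s,s]$ to be nowhere zero, causal and future-directed for every non-zero $s\in\god$. The action need not be faithful.

The algebra is \emph{null-complete} if every future null vector of $V$ is the value of some $[s,s]$. It is \emph{highly supersymmetric} if the map $(s,s')\mapsto[s,s'](o)$ extends to a symmetric map $\kappa:S\times S\to V$ on a space $S\supset\god$ with the following properties: $\dim S<2\dim\god$, and $k\circ\kappa$ has rank $\frac12\dim S$ for every non-zero null covector $k$.
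\end{definition}

The Dirac current of any spinor module $S$, minimal or extended, has this rank property. So the definition covers the superalgebra generated by more than half of the possible Killing spinors.

\begin{lemma}
A highly supersymmetric algebra is null-complete.
\end{lemma}
\begin{proof}
For $k$ null, the kernel of $k\circ\kappa$ meets $\god$ in some $s\neq0$. The causal vector $[s,s](o)$ is annihilated by $k$, so it is proportional to $k^\sharp$.
\end{proof}

From now on $\g$ is null-complete. Let $\fk$ be the image of $\gev$ in the Killing fields and $\fh\subset\fk$ the isotropy at $o$. Null vectors span $V$, so
$$V=\fk/\fh,\qquad V^*=\fh^\perp\subset\fk^*\subset\gev^*,\qquad \fh\subset\so(V).$$

\subsection{The invariant cone}
Let $C\subset\gev$ be the convex cone generated by the elements $[s,s]$. It is invariant and has interior points. A positive timelike $k$ makes $k([s,s])$ positive definite, so $C$ is closed and contains no line. In particular, for $K\in C$ and $Y\in\gev$,
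\begin{equation}\label{line}
(\ad Y)^2K=0\ \Longrightarrow\ [Y,K]=0 .
\end{equation}
A subalgebra is \emph{compactly embedded} if it generates a relatively compact group of automorphisms of $\g$. The next lemma is standard; see \cite[Ch.~VII, VIII]{Ne}.

\begin{lemma}\label{structure}
Let $\fn$ be the nilradical and $\fz$ the centre of $\gev$.
\begin{enumerate}[(i)]
\item Interior points of $C$ have compactly embedded centralizers. Hence $\gev$ acts on $\god$ with trace zero and has a compactly embedded Cartan subalgebra $\ft$, unique up to conjugacy.
\item $\gev=\fl\oplus\fv$, where $\fl\supset\ft$ is reductive, $\fv=[\ft,\fn]$ is an $\fl$-module, $\fn=\fz\oplus\fv$ and $[\fv,\fv]\subset\fz$. Moreover $C\cap\fn\subset\fz$.
\item If $K\in\ft$ is interior to $C$ and $0\ne Y\in\fv$, then $[Y,[Y,K]]$ is a non-zero element of $C$. These elements span $[\fv,\fv]$.
\item Every non-compact simple ideal of $\fl$ is of Hermitian type.
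\end{enumerate}
\end{lemma}
\begin{proof}
(i) For interior $K$, the compact sets $C\cap(K-C)$ and $\{s:[s,s]\in K-C\}$ have interior points and are preserved by the centralizer of $K$. Take for $\ft$ the centralizer of a regular interior point.

(ii) By \eqref{line} abelian ideals are central. If $\fn$ had class at least three, the penultimate non-zero term of its lower central series would be a non-central abelian ideal. So $[\fn,\fn]\subset\fz$, and \eqref{line} gives $C\cap\fn\subset\fz$. Now take a $\ft$-invariant Levi decomposition.

(iii) The element is twice the leading coefficient of $\Ad(e^{\tau Y})K\in C$. By (i), $\ad K$ is invertible on $\fv$. So the element is non-zero by \eqref{line}, and polarization gives the last claim.

(iv) Average an interior point over a maximal compact subgroup of the ideal. By (i) its component in the ideal is non-zero.
\end{proof}

The kernel of $\gev\to\fk$ preserves the definite form $k([s,s])$, so it is compactly embedded. The lemma therefore passes to $\fk$, where we use the same letters.

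\subsection{The determinant and the spectrum}
For $\mu\in\fk^*_\C$ let $P(\mu)$ be the determinant of the form $\mu([\cdot,\cdot])$ on $\god$. By Lemma \ref{structure}(i), $P$ is an invariant polynomial. On $V^*$ it is non-zero inside the positive cone and, by null-completeness, zero on its boundary. Since $Q$ is irreducible,
\begin{equation}\label{divides}
Q\ \text{ divides }\ P|_{V^*}.
\end{equation}

Call $\mu$ \emph{admissible} if $\mu([\cdot,\cdot])$ is non-degenerate on $\fv_\C$. Timelike covectors are admissible by Lemma \ref{structure}(iii). For admissible $\mu$ there is a unique $\xi\in\fv_\C$ such that $\mu\circ\Ad(e^\xi)$ vanishes on $\fv$. It is given by $\mu([\xi,Y])=-\mu(Y)$ for $Y\in\fv$. The restriction of $\mu\circ\Ad(e^\xi)$ to $\fl$ is
\begin{equation}\label{nu}
\nu_\mu(A)=\mu(A)-\tfrac12\mu([\xi,[\xi,A]]).
\end{equation}
The \emph{spectrum} of $\mu$ is the Weyl group orbit in $\ft_\C^*$ of the semisimple part of $\nu_\mu$. It is invariant under conjugation and it determines $P(\mu)$.

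If $[\fv,\fv]=\R Z$, put $z=\mu(Z)$ and $x=\mu|_\fv$. Then \eqref{nu} reads
\begin{equation}\label{sugawara}
2z\,\nu_\mu(A)=2z\,\mu(A)-\sigma_A(x),
\end{equation}
with $\sigma_A$ a quadratic form. It is positive definite if $Z\in C$ and $A\in\ft$ is interior to $C$.

\section{Geodesics and the mass form}\label{s2}

\subsection{Homogeneous geodesics}
\begin{proof}[Proof of Theorem \ref{A}]
Let $K=[s,s]$ be null at $o$. The function $g(K,K)$ has a maximum at $o$. Its first derivative gives $\nabla_KK=0$ there, so the orbit of $K$ is a geodesic. Its second derivative gives $R(x,K,K,x)\ge g(\nabla_xK,\nabla_xK)$. This is non-negative for $x\perp K$, because $\nabla_xK\perp K$.

Now let $k$ be positive and timelike, with stabilizer $\fk^k$. We find $K\in\fk^k$ with $K(o)=k^\sharp$. Then $g(K,K)$ is critical at $o$, and the orbit of $K$ is a geodesic.

Let $(s_a)$ be an orthonormal basis of $\god$ for $k([\cdot,\cdot])$, and put $X=\sum[s_a,s_a]$, an interior point of $C$. Viewing $Y\in\gev$ as an operator on $\god$, we have
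$$k([Y,X])=2\tr Y=0,\qquad k([Y,[Y,X]])=\|Y+Y^T\|^2 .$$
So $\fk^k$ is the centralizer of $X$, and the second form is positive definite on $\fk/\fk^k$. In particular $k$ is conjugate to an element of $\ft^*$.

Let $\fu\subset\fk_\C$ be the sum of the eigenspaces of $\ad X$ with eigenvalues in $i\R_{>0}$. Then $\fk_\C=\bar\fu\oplus\fk^k_\C\oplus\fu$, and $ik([Y,\bar Y])$ is definite on $\fu$. Thus $T=\fk\cdot k=(\fk^k)^\perp$ is a K\"ahler vector space whose $(1,0)$-part is $\fu\cdot k$. If $e\in\fk_\C^*$ vanishes on $\fu$, the complex one-parameter group of $X$ contracts $k+e$ to $k+e_0$, where $e_0=e|_{\fk^k}$. Hence
\begin{equation}\label{contract}
P(k+e)=P(k+e_0),
\end{equation}
and the two functionals have the same spectrum when they are admissible.

The annihilator of $\fk^k\cdot o$ in $V^*$ is $V^*\cap T$, so we must show $Q(k,V^*\cap T)=0$. The space $V^*\cap T$ is the symplectic orthogonal of the isotropic subspace $\fh\cdot k$. It therefore equals $\fh\cdot k\oplus T'$, with $T'$ a complex subspace. Clearly $Q(k,\fh\cdot k)=0$. An element $e$ of the $(1,0)$-part of $T'$ vanishes on $\fu+\fk^k$, so $P(k+\tau e)=P(k)\neq0$ for all $\tau\in\C$. By \eqref{divides} the polynomial $Q(k+\tau e)$ has no root. Hence $Q(k,e)=0$.
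\end{proof}

It follows that every invariant polynomial on $T^*M$ is a first integral of the geodesic flow. In particular invariant vector fields are Killing.

\subsection{The mass form}
\begin{proposition}\label{mass}
There are a subspace $\fa\subset\ft^*$ and a quadratic form $q$ on $\fa$ with the following properties.
\begin{enumerate}[(i)]
\item Every admissible $k\in V^*_\C$ has an element $\lambda\in\fa_\C$ in its spectrum with $Q(k)=q(\lambda)$.
\item On an open set of positive timelike covectors, $\lambda=\lambda(k)$ is an analytic submersion to $\fa$. If such a $k$ is conjugated into $\ft^*$, then $\fa=(\ft\cap\fh)^\perp$, and there is $K\in\ft$ with $K(o)=k^\sharp$ and $e(K)=-q(\lambda,e)$ for $e\in\fa$.
\item $q$ divides $P|_\fa$ and has exactly one positive square. It is positive at every $\lambda\in\fa$ that is positive definite on $\god$.
\end{enumerate}
\end{proposition}
\begin{proof}
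Choose a positive timelike $k$ near which the type of the stabilizer is constant. The nearby covectors are then conjugate to elements $\lambda(\cdot)$ of $\ft^*$ which depend analytically on them. We may assume that $d\lambda$ has constant rank and that $\lambda(k)=k$. Since the type is constant, $V^*$ annihilates $[\fk^k,\fk^k]$, so this subalgebra lies in $\fh$. Also $d\lambda(e)=e|_\ft$, so the image of $d\lambda$ at $k$ is $\fa:=(\ft\cap\fh)^\perp$. The fibres of $\lambda$ are tangent to $V^*\cap T$. By the previous proof $Q=f\circ\lambda$ for some function $f$.

Let $E$ be the space of $e\in V_\C^*$ vanishing on $\fu$. It contains $k$. If $Y+A\in\fh_\C$ with $Y\in\fu$ and $A\in\fk^k_\C$, then $0=k([Y+A,\bar Y+\bar A])=k([Y,\bar Y])$, so $Y=0$. Hence restriction to $\ft$ maps $E$ onto $\fa_\C$. By \eqref{contract}, the holomorphic extension of $\lambda$ satisfies $\lambda(k+e)=k+e|_\ft$ for small $e\in E$. So the image of $\lambda$ is open in $\fa$, and $f(e|_\ft)=Q(e)$ on $E$. Thus $f$ is a quadratic form $q$. The element $K$ can be taken central in $\fk^k$, and (ii) follows. The condition in (i) is Zariski closed among admissible covectors, so it holds for all of them.

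Restricting \eqref{divides} to $E$ shows that $q$ divides $P|_\fa$. Hence $q$ has no zero on the convex set of positive definite $\lambda$. For such $\lambda$, the polynomial $P(\lambda'+\tau\lambda)$ has only real roots. So does $q(\lambda'+\tau\lambda)$, and this gives the signature.
\end{proof}

The linear functions of $\lambda(k)$ generate a Galois extension of $\C(V^*)$, because all their conjugates come from the Weyl group. Its Galois group $\Gamma$ is the monodromy group of $\lambda(k)$. It acts on $\fa$ by elements of the Weyl group and it preserves $q$.

\subsection{The isotropy}
A subalgebra of $\so(1,n-1)$ fixes a timelike vector, or preserves a null line, or lies between $\so(1,p-1)$ and $\so(1,p-1)\oplus\so(n-p)$ for some $p\geq3$ \cite{DO}. So exactly one of the following holds.
\begin{itemize}
\item[(T)] $\fh$ fixes a timelike vector.
\item[(N)] $\fh$ fixes a null vector $Z$, which we take future-directed, and no timelike vector.
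\item[(H)] Some element of $\fh$ has a non-zero real eigenvalue on $V$.
\end{itemize}
Central elements have $\fh$-invariant values. By Lemma \ref{structure}(iii), $\fv=0$ in case (H). In case (N), either $\fv=0$, or the invariant field $Z$ lies in $\fz$ and $[\fv,\fv]=\R Z$.

\begin{lemma}\label{null}
In case (N) put $\mu_0=-g(Z,\cdot)\in V^*$. Then $\ker\mu_0$ is either an ideal of $\fk$ or the preimage of a Borel subalgebra under a surjection $\fk\to\fsl_2(\R)$.
\end{lemma}
\begin{proof}
The isotropy orbit of a null vector $Z'$ with $g(Z,Z')=1$ contains vectors $Z'+v-\frac12|v|^2Z$ with $|v|$ arbitrarily large. The Ricci form is constant on it, so $\Ric(Z,Z)=0$. The field $Z$ is Killing of constant length, so Bochner's formula gives $|\nabla Z|^2=0$. As $\nabla_ZZ=0$, the form $d\mu_0$ vanishes on $Z^\perp$. Thus $\ker\mu_0$ is a subalgebra of codimension one. By Lie's classification of such subalgebras, the only further possibility is a non-abelian two-dimensional quotient of $\fk$. This is excluded, since interior points of $C$ have imaginary spectrum.
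\end{proof}

\begin{lemma}\label{timelike}
In case (T) one can choose $\fl\supset\fh$, so that $V^*=V_0^*\oplus\fv^*$ with $V_0^*\subset\fl^*$. Then
$$Q(k_0+x)=Q(k_0)-\gamma(x),$$
where $\gamma$ is positive definite and $\fl$-invariant. If $\fv\ne0$, then $[\fv,\fv]=\R Z$ for some $Z\in C$, and $q(\lambda)\leq0$ whenever $\lambda(Z)=0$.
\end{lemma}
\begin{proof}
Let $k_*$ be an $\fh$-invariant positive timelike covector. After conjugating $\fl$ we have $k_*(\fv)=0$. Then $\fl$ is the stabilizer of $k_*|_\fn$, so it contains $\fh$. By \eqref{nu} the involution $k_0+x\mapsto k_0-x$ preserves $P$. It therefore preserves the component of $\{P\ne0\}$ containing $k_*$, which is the positive timelike cone. So it is an isometry, and $\fv^*$ is spacelike and orthogonal to $V_0^*$.

Identify $\fv$ with $\fv\cdot o$. Define $J_z$ on $\fv$ by $g(J_zY,Y')=k([Y,Y'])$. It is skew and depends only on $z=k|_\fz$. For timelike $k=k_0+x$, the element $K\in\fk^k$ with value $k^\sharp$ is $\Ad(e^\xi)K'$ with $K'\in\fl$. The two components of $K(o)=k^\sharp$ give
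$$[K',\xi]=J_z\xi,\qquad K'\equiv k_0^\sharp \mod \fh+\fz .$$
So $g([K',\xi],\xi)=0$ for an open set of pairs $(k_0,\xi)$. Hence $\fl$ acts on $\fv$ by skew maps, and it commutes with $J_z$.

Take $k$ and $K$ as in Proposition \ref{mass}(ii), with $K'\in\ft$, and decompose $\xi$ into joint eigenvectors of $\ft$ and $J_z$. Suppose a component of weight $iw$ is non-zero. If $A\in\ft$ and $\Ad(e^\xi)A\in\fh$, then $[A,\xi]=0$. So $w\in\fa$, and $-iq(\lambda,w)$ is an eigenvalue of $J_z$. For generic $\xi$ all eigenvalues arise in this way.

The eigenvalues depend only on $z$, so $q(\cdot,w)$ factors through restriction to $\fz$. Weights of $\fv$ vanish on $\fz$. Hence these $w$ are mutually orthogonal null vectors of $q$. They are not in its radical, since $J_z$ is invertible. As $q$ has one positive square, all the functions $q(\cdot,w)$ are multiples of a single function $\lambda(Z)$, $Z\in\fz$, and $q\le0$ on its kernel. Finally $\tr J_z^2$ is a multiple of $z(Z)^2$, so $[\fv,\fv]=\R Z$.
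\end{proof}

\section{Algebras of compact type}\label{s3}

In this section $[\fl,\fl]$ is compact. All elements of $\fk$ then have imaginary spectrum, so case (H) does not occur.

\subsection{Separation of the Heisenberg directions}
In case (T) put $\fl_0=\fl$.

In case (N) we have $\fv\neq0$, since otherwise $\fh$ would be compactly embedded. By Lemma \ref{null}, $\mu_0$ is a character of $\fk$. Put $\fl_0=\fl\cap\ker\mu_0$. Averaging over the Weyl group, we find an interior point $H$ of $C$ that is central in $\fl$ and has $\mu_0(H)=1$.

In both cases let $\fm=(\fh\cap\fl_0)^\perp\subset\fl_0^*$. For $k\in\fm$ let $\lambda_0(k)$ be its dominant conjugate.

\begin{proposition}\label{separate}
For a suitable choice of $\fl$, and $k\in V^*$,
\begin{equation}\label{normal}
Q(k)=2z\,\nu_k(H)+Q_0(k|_{\fl_0})-\gamma(k|_\fv),
\end{equation}
where the first term is omitted in case (T), and:
\begin{enumerate}[(i)]
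\item $\gamma$ is a positive semidefinite $\fl_0$-invariant form on $\fv^*$;
\item $Q_0$ is a quadratic form on $\fm$, which on an open set equals $q_0\circ\lambda_0$ for a quadratic form $q_0$;
\item $z$ is a linear function of both $k$ and $\lambda_0$, and $q_0\le0$ on $\ker z$. If $\fv\ne0$, then $z=k(Z)$ with $[\fv,\fv]=\R Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Case (T).} If $\fv\ne0$, this is Lemma \ref{timelike} together with Proposition \ref{mass}(i). If $\fv=0$, average a positive definite $\lambda\in\fa$ over $\Gamma$. The Weyl group now acts by real inner automorphisms, so the average $\bar\lambda$ is positive definite and $q(\bar\lambda)>0$. Take $z=q(\bar\lambda,\cdot)$. Being $\Gamma$-invariant, it is linear in $k$.

{\bf Case (N).} Write $\fv=\fv_0\oplus\fv_1$, where $\fl_0$ acts trivially on $\fv_0$ and $\fv_1=[\fl_0,\fv]$. Both summands are $\fl$-modules, and they commute.

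We first describe $\fh$. Let $\bar\fh$ be the algebraic hull of $\ad\fh$. It preserves $\fh$ and acts on $V$ by skew maps fixing $Z$. The hull of $\ad\fk$ is the semidirect sum of $\ad\fv$ and a compactly embedded algebra. So $\bar\fh$ is the semidirect sum of $\ad\Lambda$, for a subspace $\Lambda\subset\fv$, and a compactly embedded algebra. The latter fixes a positive timelike covector $k_*$. Choose $\fl$ to be the stabilizer of $k_*|_\fn$. Then $k_*(\fv)=0$ and $\fh\subset\Lambda+\fl_0$.

An element $Y\in\Lambda$ acts on $V$ as a nilpotent map $Z\wedge a$, with $a\in\fn\cdot o$. For $A\in\fl_0$ we have $A(o)\perp Z$, so $[Y,A](o)\in\R Z$. Applying $k_*$ gives $[Y,A]\in\fh$. Hence $\Lambda$ is an $\fl_0$-module, $\Lambda_1=\Lambda\cap\fv_1$ lies in $\fh$, and
$$\fh=\Lambda_1\oplus\big(\fh\cap(\fv_0+\fl_0)\big).$$
So $V^*=V_1^*\oplus(\fv_1/\Lambda_1)^*$, where $V_1^*$ annihilates $\fv_1$. As in Lemma \ref{timelike}, changing the sign of the second summand preserves $P$. Therefore $Q(k_1+x)=Q(k_1)-\beta(x)$, with $\beta$ positive definite.

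Next, $\beta$ is $\fl_0$-invariant. The null rotations $Z\wedge a$ act trivially on $U=(\fn\cdot o)^\perp$, so $\fh$ preserves a Euclidean structure on $U$. The resulting invariant function $|k|_U|^2$ is a first integral. So the orbits of $\fn$ are totally geodesic, which means that $g([A,Y],Y)=0$ at $o$ for $Y\in\fn$ and $A(o)\in U$. The same holds for $A\in\fn+\fh$. Since $U+\fn\cdot o=Z^\perp$, it holds for all $A\in\fl_0$.

For $k=k_1+x$ we have $\lambda(k+\tau\mu_0)=\lambda(k)+\tau\mu_0$ and $Q(k+\tau\mu_0)=Q(k)+2\tau z$. So $\mu_0\in\fa$ is a null vector of $q$ and $q(\lambda,\mu_0)=\lambda(Z)$. Thus $q=2\lambda(Z)\lambda(H)+q_0$, where $q_0$ depends only on $\lambda|_{\ft\cap\fl_0}$ and is non-positive where $\lambda(Z)=0$. On $V_1^*$ we have $\nu_k=k$ on $\fl_0$. Hence
$$Q(k_1)=2z\,\nu_{k_1}(H)+Q_0(k_1|_{\fl_0}),$$
and $Q_0$ is a quadratic form by \eqref{sugawara}. This gives \eqref{normal} with $\gamma=\beta-\sigma_H$ on $(\fv_1/\Lambda_1)^*$.

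To see that $\gamma\geq0$, fix a positive null $k_1$ with $z>0$. The covector $k=k_1+x+\frac{\beta(x)}{2z}\mu_0$ is positive and null, so it is non-negative on $C$. Therefore
$$0\le2z\,\nu_k(H)=2z\,\nu_{k_1}(H)+\gamma(x)$$
for all $x$, and $\gamma\ge0$ by scaling. Extend $\gamma$ by zero on an $\fl_0$-invariant complement in $\fv^*$.
\end{proof}

\subsection{The compact factors}
The next three lemmas concern any Lie algebra $\fl_0$ of a compact group, any subalgebra $\fh_0$, the space $\fm=\fh_0^\perp$ and the dominant conjugate $\lambda_0$. They are proved in the Appendix.

\begin{lemma}\label{reflection}
The map $\lambda_0$ is analytic outside a subset of $\fm$ of codimension at least two. Its image has interior points in the subspace $\fa_0$ that it spans. Its monodromy group $\Gamma_0$ is generated by reflections of $\fa_0$.
\end{lemma}

\begin{lemma}\label{zoll}
Let $\fl_0$ be semisimple and $\fm\ne0$. Suppose that $\lambda_0(A)^2$ is a positive definite quadratic form on $\fm$, for a rational element $A$ of the Cartan subalgebra. Then this form is the inverse metric of a CROSS $L_0/H_0$.
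\end{lemma}

A \emph{Hopf group} is the group $\mathrm U(1)$ or $\Sp(1)$ of scalars acting on $S^{2r-1}\subset\C^r$ or $S^{4r-1}\subset\mathbb H^r$.

\begin{lemma}\label{factors}
Let $\fc$ be a simple ideal of $\fl_0$ in which $\fh_0\cap\fc$ has codimension between $1$ and $11$. Let $\mathcal L_\fc$ be the $\Gamma_0$-module of functions $\lambda_0(A)$, with $A$ in the Cartan subalgebra of $\fc$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\mathcal L_\fc$ is irreducible and non-trivial.
\item $\fc=\su(r)$ acts on $S^{2r-1}$, or $\fc=\fsp(r)$ acts on $S^{4r-1}$ or $\C P^{2r-1}$. The module $\mathcal L_\fc$ is spanned by two functions. One is the round norm of a covector on the sphere. The other is the momentum of the Hopf circle, or the norm of the momentum of the Hopf group $\Sp(1)$.
\end{enumerate}
\end{lemma}

Apply the lemmas with $\fh_0=\fh\cap\fl_0$ and $n\le 11$. The form $q_0$ is $\Gamma_0$-invariant. In a reflection representation each non-trivial irreducible module occurs once and carries one invariant quadratic form up to scale. Each such module occurs in some $\mathcal L_\fc$. The corresponding subspace of $\fa_0$ lies in $\ker z$, where $q_0\le0$. Consequently
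\begin{equation}\label{Q0}
Q_0=2zJ-\sum_by_b^2-\mathcal C .
\end{equation}
Here $z$, $J$ and the $y_b$ are linear combinations of momenta of central elements and of Hopf circles. The form $\mathcal C$ is a non-negative combination of Casimir forms of ideals of type (a), round inverse metrics of the spheres in (b), and Casimir forms of their Hopf groups $\Sp(1)$.

\subsection{The symmetric model}
\begin{proof}[Proof of Theorem \ref{B}]
Let $\widetilde M$ be the product of the centre of the group $L_0$ of $\fl_0$, the groups of the ideals of type (a), and the spheres of type (b). It is a quotient of $L_0$ and maps onto the orbit $L_0\cdot o$. The centre and the Hopf groups act on it on the right.

Let $X$ be the product of those groups, spheres and Hopf groups $\Sp(1)$ whose forms have a positive coefficient in $\mathcal C$, with the corresponding metrics. Inclusion and right multiplication define a map $\varphi:X\to\widetilde M$. It pushes the inverse metric forward to $\mathcal C$.

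In case (N) let $D$ be the oscillator group of $\R H+\fv+\R Z$, with the bi-invariant mass form $Q_D=2z\,\nu(H)$ given by \eqref{sugawara}. Let $u:D\to\R$ be the homomorphism with $du(H)=1$. In case (T) let $D=\R^2\ni(u,v)$, with $Q_D=2p_up_v$. It acts through the flow of $Z$ for time $v$; if $\fv=0$, this means the right translation of $\widetilde M$ with momentum $z$.

Let $E\subset\fv$ be the Euclidean space dual to $\gamma$. Let $x_E$ denote the left-invariant momenta of the Heisenberg group of $E+\R Z$, whose centre we identify with that of $D$. On $W=D\times E\times\R^c$, with one coordinate $a_b$ for each $y_b$, take the mass form
$$Q_D-\gamma(x_E)-\sum_b p_{a_b}^2 .$$
In suitable coordinates both of its first two terms come from metrics of type \eqref{CW} with the same $u$ and $v$. So $W$ is a Cahen--Wallach space. Define $\Phi:W\times X\to M$ near the base point by
$$\Phi(d,Y,a,x)=d\cdot e^Y\cdot\Big(\varphi(x)\exp\big(u(d)J+\textstyle\sum_ba_by_b\big)\Big)\cdot o .$$

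Take a covector at an image point, and translate it back to $k\in V^*$ by the displayed group element. We evaluate the mass form of $W\times X$ on its pull-back. The factor $D$ contributes $2zJ$, and in case (N) also $2z\nu_k(H)$, because this form is $\Ad$-invariant. The factor $E$ contributes $-\gamma(k|_\fv)$, because $\gamma$ is $\fl_0$-invariant. The other factors contribute $-\sum y_b^2-\mathcal C$. By \eqref{normal} and \eqref{Q0} the total is $Q(k)$. Since $Q$ is non-degenerate, $\Phi$ is a pseudo-Riemannian submersion.
\end{proof}

\subsection{Normal homogeneous examples}
Let $\fe$ be a Lie algebra with an invariant Euclidean product and a skew derivation $\delta$. Put $\fd=\R H\oplus\fe\oplus\R Z$, with $Z$ central and
$$[H,x]=\delta x,\qquad[x,y]=[x,y]_\fe-(\delta x,y)Z .$$
Extend the product to $\fd$ by making $H$ and $Z$ null and orthogonal to $\fe$, with $(H,Z)=-1$. This product is invariant and Lorentzian. These algebras include all sums of an oscillator algebra, or of $\R^{1,1}$, with a compact algebra.

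\begin{theorem}\label{converse}
Let $\fb\subset\fd$ be a spacelike subalgebra of codimension at least three. The local homogeneous space of $(\fd,\fb)$, with its normal metric, has a highly supersymmetric algebra of compact type.
\end{theorem}
\begin{proof}
Let $\Delta$ be a Euclidean space with symmetric operators $c(x)$, linear in $x\in\fe$, such that $c(x)^2=|x|^2$. Fix a unit vector $\chi_0\in\Delta$ and put $\theta x=c(x)\chi_0$. Let $\theta^*:\Delta\to\fe$ be the adjoint map. On $\god=\Delta\oplus\R\chi$ define
$$[\psi,\psi']=(\psi,\psi')Z,\qquad[\chi,\psi]=\theta^*\psi,\qquad[\chi,\chi]=2H .$$
Let $Z$ act trivially on $\god$, let $\fd$ act trivially on $(\theta\fe)^\perp\subset\Delta$, and put
$$[H,\theta y]=\theta\delta y,\quad[H,\chi]=0,\quad[x,\theta y]=\theta[x,y]_\fe,\quad[x,\chi]=-\theta\delta x .$$
The Jacobi identities follow directly from the invariance of the product and the skewness of the derivation $\delta$.

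For $s=\psi+a\chi\neq0$, the element $[s,s]=|\psi|^2Z+2a\,\theta^*\psi+2a^2H$ is non-zero and causal. So are the projections of its conjugates to $\fb^\perp=V$, which are the values of its Killing field. Identify $\chi$ with $(0,\chi_0)\in S=\Delta\oplus\Delta$. The bracket is the restriction of
$$\kappa\big((\psi,\psi'),(\psi,\psi')\big)=|\psi|^2Z+2\sum_i(\psi,c(e_i)\psi')e_i+2|\psi'|^2H ,$$
where $(e_i)$ is an orthonormal basis of $\fe$. For null $k$ the form $k\circ\kappa$ has rank $\dim\Delta$, while $\dim\god=\dim\Delta+1$.
\end{proof}

\begin{example}
For $\fe$ abelian and $\fb=\R(H-Z)$ one obtains the G\"odel metrics $-(dt+\frac12\omega(\xi,d\xi))^2+|d\xi|^2$ of \cite{GGHPR,HT}. For $\fe=\su(2)$, $\delta=0$ and $\dim\fb=1$ one obtains $\R\times S^3$, $\R^{1,1}\times S^2$ and twisted versions of them, as in the list of \cite{BIL}.
\end{example}

\section{Algebras of non-compact type}\label{s4}

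\subsection{Reduction to a simple Lie superalgebra}
Let $\fl'$ be a non-compact simple ideal of $\fl$, regarded as a subalgebra of $\gev$. It is Hermitian, so its highest restricted root space is a line $\R e$. Complete $e$ to an $\fsl_2$-triple $(e,d,f)$ with $[d,e]=e$, and grade $\g$ by the eigenvalues of $\ad d$.

\begin{lemma}\label{grading}
After a change of sign, $e\in C$. The top degree part of $\gev$ is $\gev^1=\R e$, and the degrees in $\fv$ and $\god$ are at most $\frac12$. The quadratic maps $s\mapsto[s,s]$ on $\god^{1/2}$ and $Y\mapsto[Y,[Y,f]]$ on $\fv^{1/2}$ are definite.
\end{lemma}
\begin{proof}
Rescaled limits of $\Ad(e^{\tau d})$ show that the top degree components of elements of $C$ lie in $C$. They span the top degree part. If that degree exceeded $1$, they would lie in $C\cap\fn\subset\fz$, which is absurd.

Let $K\in C$ have degree $1$ and let $Y\in\fv^0$. Then $(\ad Y)^2K$ is central of degree $1$, hence zero. So $[Y,K]=0$ by \eqref{line}, and $\fv^1=[e,\fv^0]=0$. The statements on $\god$ follow from $[s,s]\neq0$. The last one follows from $f\in\pm C$ and \eqref{line}.
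\end{proof}

Put $\Sigma=[\fl',\god]$, so that $\god=\Sigma\oplus\god^{\fl'}$.

\begin{lemma}
For a suitable $\fl'$, the ideal of $\g$ generated by $\fl'$ is a null-complete algebra of supersymmetry.
\end{lemma}
\begin{proof}
The ideal of $\fk$ spanned by the radical and the compact simple ideals of $\fl$ is not transitive. Otherwise $\fh$ would surject onto the sum of the non-compact simple ideals. We would be in case (H), with $\fv=0$, and $\fh$ would contain this non-zero ideal of $\fk$.

So for an open set of admissible null $k$ there is $s$ in the kernel of $k([\cdot,\cdot])$ such that $[s,s]$ has a non-zero component in some $\fl'$. Conjugate $\fl$ so that $k(\fv)=0$. By Lemma \ref{grading}, $\god$ contains no adjoint $\fl'$-module, so $[\Sigma,\god^{\fl'}]\subset\fv$. Thus the $\Sigma$-component of $s$ also lies in the kernel. It is non-zero, since $[\god^{\fl'},\god^{\fl'}]$ has no component in $\fl'$.

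For some $\fl'$, the determinant of $k([\cdot,\cdot])$ on the odd part of its ideal therefore vanishes on a Zariski dense subset of the null cone, hence on all of it. This odd part generates the ideal, because $e\in[\Sigma,\Sigma]$.
\end{proof}

We replace $\g$ by this ideal. It is generated by $\fl'$, $\god^{1/2}$ and $\fv^{1/2}$. The centralizer of $\fl'$ preserves the definite forms of Lemma \ref{grading}, so it is compactly embedded. Hence
$$\fl=\fl'\oplus\fl''\oplus\fz(\fl),\qquad\fl''\text{ compact semisimple},\qquad\fv=[\fl',\fv].$$

On $\ft^*$ the polynomial $P$ is, up to a constant, the product of the determinants $P_\alpha$ of the Hermitian forms $\lambda([x,\bar y])$ on the weight spaces of $\god\otimes\C$. Here $\ft$ is lifted to $\gev$.

\begin{lemma}\label{roots}
If $\alpha$ vanishes on $\ft\cap\fl'$, then $P_\alpha$ does not depend on $\lambda|_{\ft\cap\fl'}$. Otherwise the weight space has dimension at most two, and its brackets $[x,\bar y]$ lie in $\C H_\alpha+\fz(\fl)_\C$ for a single element
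$$H_\alpha=H'+H''\in(\ft\cap\fl')\oplus(\ft\cap\fl'').$$
The component $H''$ is a multiple of a rational element, or it lies in an ideal $\su(2)\oplus\su(2)$. If the weight space has dimension two, $H''$ lies in an ideal $\su(2)$.
\end{lemma}
\begin{proof}
Let $\fw$ be the subalgebra generated by $\Sigma$. An ideal of $\fw$ that meets $\Sigma$ meets $\god^{1/2}$. It then contains $e$, $\fl'$ and $\Sigma$. So proper ideals miss $\Sigma$ and have no part of degree $1$. Their sum $\fj$ is therefore proper. The even $\fl'$-invariant elements of $\fj$ commute with $\Sigma$, so $\ft\cap\fj\subset\fz(\fl)$.

The quotient $\fs=\fw/\fj$ is simple, and $\Sigma$ embeds in it. Its part of degree at least $1$ is one-dimensional and even, so $\fs_\C$ is simple as well. We use Kac's classification \cite{Kac}. The strange and Cartan type superalgebras that are not basic classical have odd elements of degree at least $1$ for such a grading. So $\fs_\C$ is basic classical. Its root spaces are one-dimensional, except that the odd ones of $\psl(2|2)$ are two-dimensional. The bracket of opposite root spaces is spanned by the coroot. Coroots are rational up to scale, except in $D(2,1;a)$. Finally, $\god^{\fl'}$ has weight zero for $\ft\cap\fl'$ and contributes nothing to $\fl'$.
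\end{proof}

\subsection{The anti-de Sitter factor}
\begin{proposition}\label{ads}
There is an $\fl$-stable subalgebra $\fe\supset\fl'$ of $\fk$ that acts transitively on some $\AdS_p$, $p\geq3$, with an equivariant map from $\AdS_p$ to the orbit of $o$. There are also a linear function $t$ on $\fa$ and a reflection $r\in\Gamma$ such that:
\begin{enumerate}[(i)]
\item $t(\lambda(k))^2=Q_1(k)$ is the push-forward of the mass form of $\AdS_p$;
\item $\nu_k=k$ on $\fl''\oplus\fz(\fl)$, and each $\lambda(A)$ with $A\in\ft\cap\fl'$ is a multiple of $t$ plus a linear function of $k$;
\item $r$ changes the sign of $t$ and fixes $\lambda(A)$ for $A\in\ft\cap(\fl''\oplus\fz(\fl))$;
\item $q=t^2-q_+$, where $q_+\geq0$ is a quadratic form in $r$-invariant linear functions.
\end{enumerate}
\end{proposition}
\begin{proof}
Once (i)--(iii) are known, invariance under $r$ gives $q=ct^2-q_+$. For (iv) it is enough to show $c>0$, since $q$ has one positive square and we may rescale.

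{\bf Case (T).} By Lemma \ref{timelike}, $\fl'$ acts orthogonally, hence trivially, on $\fv$. So $\fv=0$. Choose a Cartan decomposition $\fl'=\fk'\oplus\fp$ with $\fh\subset\fk'+\fl''+\fz$. The Cartan involution is inner and fixes a positive timelike covector. So it is an isometry of $V^*$, and $\fp^*\subset V^*$ is spacelike and orthogonal to the fixed subspace.

Elements of a Cartan subspace of $\fp^*$ have imaginary spectrum. By Proposition \ref{mass}(i), $q$ is then positive definite on a real subspace of dimension equal to the real rank of $\fl'$. So this rank is one and $\fl'=\su(a,1)$.

Let $k_0$ be a generic covector fixed by the involution. Its $\fl'$-component has an eigenvalue $\lambda^\circ$ on the timelike line of $\C^{a,1}$, and distinct eigenvalues $\Lambda_1,\dots,\Lambda_m$ on $\C^a$. Write $\fp^*_\C=\C^a\oplus\overline{\C^a}$ and take $v\in\C^a$ generic. Along the line $k_0+\tau v+\bar v$, the eigenvalues that move are the roots of
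$$\lambda-\lambda^\circ+\tau\sum_{i=1}^m\frac{|v_i|^2}{\lambda-\Lambda_i}=0 ,$$
where $v_i$ is the component of $v$ in the $i$-th eigenspace. So $\Gamma$ permutes these $m+1$ roots transitively.

As $\tau\to\infty$, two of them behave like $\pm|v|\sqrt{-\tau}$, while $Q$ behaves like a positive multiple of $-\tau$. The monodromy $r$ at infinity transposes these two roots. It is thus a reflection in a vector of positive $q$-length. A finite group preserving $q$ contains at most one such reflection, because it has a fixed point in hyperbolic space. So $r$ is central in $\Gamma$, and transitivity forces $m=1$.

Hence $\su(a)\subset\fh$. Let $t$ be half the difference of the two moving eigenvalues. Then $t^2$ is the mass form of $\AdS_{2a+1}=\mathrm{SU}(a,1)/\mathrm{SU}(a)$, and the assertions hold with $\fe=\fl'$.

{\bf Case (H).} Again $\fv=0$. The hyperbolic part of a suitable element of $\fh$ lies in $\fl'$ and acts on $V$ as a boost. It grades $\fk$ with degrees $0,\pm1$, and the parts of degree $\pm1$ have equal dimension.

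If $\fh$ preserves a null line, one of its two parts of non-zero degree vanishes. Then both do, and $\fl'=\fsl_2(\R)$. We take $\AdS_3$ to be its group and $t^2$ its Casimir form.

Otherwise $\so(1,p-1)\subset\fh\subset\so(1,p-1)\oplus\so(n-p)$ with $p\geq3$. The non-trivial $\so(1,p-1)$-submodules of $\fk$ span the ideal $\fl'=\so(1,p-1)\oplus\R^{1,p-1}$. As $\fl'$ is simple and Hermitian, it is $\so(2,p-1)$ with $p\ge4$. Its orbit is $\AdS_p$. The $\fl'$-component of a covector is a matrix of rank at most two, with eigenvalues proportional to $\pm t$.

In both situations take $\fe=\fl'$. The covectors of degree $\pm1$ vanish on $\fl''+\fz$ and span a Lorentzian plane. On this plane $Q=ct^2$, so $c>0$.

{\bf Case (N).} Suppose that $\ker\mu_0$ is an ideal. Then the causal field $e$ is everywhere orthogonal to $Z$, hence parallel to it. A Killing field parallel to $Z$ is a constant multiple of $Z$, so $e$ is central, which is absurd. By Lemma \ref{null}, $\fl'=\fsl_2(\R)$, and we may choose the triple so that
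$$\ker\mu_0=\R e+\R d+\fl''+\fz(\fl)+\fv .$$
Elements of $C\cap\ker\mu_0$ have values in $\R Z$. Apply this to $\Ad(e^{\tau Y})e$ with $Y\in\fv^{-1/2}$. We find that $e$ and $\fv^{1/2}=[e,\fv^{-1/2}]$ have values in $\R Z$. Conjugating $\fl$ by $\exp\fv^{-1/2}$ and rescaling $Z$, we arrange that $\fv^{1/2}\subset\fh$ and $e(o)=Z$.

If $\fv=0$, take $\fe=\fl'$ and $p=3$. Otherwise $\fe=\fl'+\fv+\R Z$ is a Schr\"odinger algebra. The subalgebra $\fv^{1/2}+\R(e-Z)$ of $\fh$ is the isotropy of its standard action on $\AdS_p$, where $p=3+\dim\fv^{1/2}$.

For $k\in V^*$, the element $\xi$ in \eqref{nu} lies in the abelian subspace $\fv^{1/2}$. So $\nu_k=k$ on $\ker\mu_0\cap\fl$. With $f\in C$ suitably scaled, the Casimir form of $\nu_k|_{\fl'}$ is
$$t^2=z\,k(f)-k(d)^2-\tfrac12\sigma_f(x),\qquad z=k(e).$$
This is the mass form of $\AdS_p$ at the base point of Poincar\'e coordinates. At timelike covectors $\mu_0+\varepsilon k_1$ we have $q_+=O(\varepsilon^2)$, while $Q$ has order $\varepsilon$ and $t$ is real. So $c>0$.

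It remains to find $r$ in cases (H) and (N). The real quadratic form $t^2$ changes sign along a hypersurface. Let $r$ be the monodromy around a generic real point of it. It changes the sign of $t$. The eigenvalues of the $\fl''$-component are those of a real analytic family of Hermitian matrices, so by Rellich's theorem they do not branch there.
\end{proof}

\subsection{The internal factor}
\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{ads}, $Q=Q_1-Q_2$, where $Q_2=q_+\circ\lambda$ is a quadratic form on $V^*$.

{\bf i)} \emph{Factorization.} An irreducible factor of $q$ that involves $t$ divides some $P_\alpha$. By Lemma \ref{roots}, $P_\alpha$ is a polynomial in $\lambda(H_\alpha)$ and in central momenta. It is linear, or it is the determinant of a $2\times2$ Hermitian matrix of linear functions.

Suppose that $q$ is irreducible. Then it is proportional to such a determinant, so it has rank at most four. Invariance under $r$ forces $\lambda(H'')$ to be a linear function of $k$. So $Q_2$ is a sum of at most three squares of linear functions.

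Suppose that $q$ is reducible. Its two factors are exchanged, up to sign, by $r$. Hence $q=(t-s)(t+s)$, where $s$ is a multiple of $\lambda(H'')$ plus a linear function of $k$.

In this case put $N(k)=\max k(\Ad_gH'')$, with $g$ in the group of $\fl''$. We claim that, after possibly changing the sign of $H''$, we have $\lambda(H'')=N(k)$ on an open set. This is clear if $H''$ lies in an ideal $\su(2)$. Otherwise the weight space is a line $\C x$, and $t-s$ is a multiple of $\lambda(K)$, where $K\in C$ is proportional to $[x,\bar x]$. The same holds for $t+s$, with the $r$-conjugate weight. At a generic null covector one of the two factors vanishes, while the covector is non-negative on all conjugates of $K$. So $\lambda(H'')$ is an extreme value on the orbit of $H''$, as claimed.

By Lemma \ref{reflection}, $N$ is analytic on a connected dense open set. So $s=c'N+(\text{linear})$ satisfies $s^2=Q_2$ on all of $V^*$, where $c'$ is a constant.

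{\bf ii)} \emph{The space $X$.} Suppose first that $Q_2=\sum_{b=1}^cy_b^2$, with $c\le3$ independent linear functions of both $k$ and $\lambda$. These are the momenta of commuting invariant Killing fields. Let $\fc$ be their span, and let $X=\R^c$ act by their flows.

Otherwise $Q_2=s^2$ is a semidefinite form of rank at least two. Then $s=\pm\sqrt{Q_2}$ is even in $k$, so
$$\sqrt{Q_2(k)}=\tfrac12|c'|\big(N(k)+N(-k)\big).$$
Let $\fc\subset\fl''$ be the ideal generated by $H''$. The function $N$ is non-negative and vanishes exactly when $k|_\fc=0$. So $Q_2$ is a positive definite inverse metric on the orbit $X$ of $\fc$.

Up to a constant, $\sqrt{Q_2}=\lambda_0(H''-w_0H'')$, where $w_0$ is the longest element of the Weyl group. If $H''$ is a multiple of a rational element, $X$ is a CROSS by Lemma \ref{zoll}. If $\fc=\su(2)\oplus\su(2)$, then $\sqrt{Q_2}$ is a combination of the square roots of the two Casimir forms. These forms must then be proportional, and the lemma applies again.

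{\bf iii)} \emph{The quotient.} The algebra $\fc$ normalizes $\fe$ and the isotropy of $\AdS_p$. So the two actions define an equivariant map $\AdS_p\times X\to M$. It pushes the mass form of the product forward to $Q_1-Q_2=Q$. Hence it is a pseudo-Riemannian submersion.

The vertical space at the base point projects injectively to the tangent space of $\AdS_p$. Its image consists of vectors fixed by the isotropy of $\AdS_p$ in $\fe$. For $\fe=\so(2,p-1)$ there are none. For $\su(a,1)$ with $a\geq2$, and for the Schr\"odinger algebra, they form a line.

For $\fe=\fsl_2(\R)$ the image is a subalgebra. If it contained a Borel subalgebra, then $\fh$ would contain a non-zero nilpotent element of $\fe$, because $\fc$ has no real eigenvalues. That would make $Q_1\le0$, which is impossible.

So the fibres have dimension at most one. If they have dimension one, they are the orbits of an invariant vector field of the product. Its flow preserves the moment maps, hence $Q_1$ and $Q_2$. So it is Killing. It is spacelike because $M$ is Lorentzian.
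\end{proof}

\begin{example}
The Freund--Rubin backgrounds are untwisted products. The space $\AdS_2\times X$ is the quotient of $\AdS_3\times X$ by a hyperbolic translation. The near-horizon geometries of the rotating five-dimensional black holes are quotients of $\AdS_3\times S^3$ \cite{LMO}.
\end{example}

\section{Appendix}

\subsection{Proof of Lemma \ref{reflection}}
The map $\lambda_0$ is analytic where the stabilizer of $k$ has generic type. Suppose that some other type is constant along a hypersurface $Y\subset\fm$. For $k\in Y$ let $\fc$ be the derived algebra of the stabilizer. The space $T_kY$ annihilates $\fc$, so $\fc\cap\fh_0$ has codimension at most one in $\fc$. As $\fc$ is compact semisimple, $\fc\subset\fh_0$.

So $\fc$ fixes $k$, preserves $Y$, and fixes the normal line to $Y$ at $k$. Nearby points of this line then have a stabilizer of the same type as $k$. Such points fill an open set, a contradiction. This proves the first claim.

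For the rest we use Knop's theorem \cite{Kn}. For a homogeneous variety of a complex reductive group there are a subspace $\fa_X$ of the dual Cartan subalgebra and a finite reflection group $W_X$ of $\fa_X$. The invariant moment map factors through a surjective equidimensional map from the cotangent bundle to $\fa_X/W_X$.

Let $L_1$ and $H_1$ be the groups of $[\fl_0,\fl_0]$ and $[\fh_0,\fh_0]$. Let $T\subset L_1$ be a torus that centralizes $H_1$ and whose Lie algebra contains the projection of the centre of $\fh_0$. Apply the theorem to the complexification of $L_1/H_1$, acted on by $L_1\times T$. The space $\fm$ lies in the product of a cotangent space and $\fz(\fl_0)^*$. It is cut out by linear equations on the momenta of $T$ and of the centre, and these momenta are $W_X$-invariant linear coordinates.

So $\fm_\C$ maps surjectively and equidimensionally to $\fa'/W_X$, for a $W_X$-stable linear space $\fa'$ that projects onto $\fa_0\otimes\C$. This gives the second claim.

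Since $\fm_\C$ is simply connected, purity of the branch locus shows that $\Gamma_0$ is generated by inertia groups of divisors. By equidimensionality each of them fixes a hypersurface of $\fa'$ pointwise. So it is generated by a reflection. \qed

\subsection{Proof of Lemma \ref{zoll}}
At a generic covector, the Hamiltonian flow of $\lambda_0(A)$ is generated by a conjugate of $A$. So the geodesic flow is periodic. Take $L_0$ simply connected and $H_0$ connected. If $H_0$ is closed, we apply the theorem that a simply connected homogeneous Riemannian manifold with periodic geodesic flow is a CROSS \cite[Ch.~7]{Be}.

If $H_0$ is not closed, its closure is a proper subgroup whose centre has dimension at least two. Restricting the form to the annihilator of the closure, we obtain a CROSS with second Betti number at least two. There is none. \qed

\subsection{Proof of Lemma \ref{factors}}
We use the known lists of large subgroups of compact simple groups and of transitive actions on a CROSS \cite{On}. If the orbit of $\fc$ is a CROSS, $\mathcal L_\fc$ is one-dimensional except in the cases listed in (b). In those cases the eigenvalues of the moment map are combinations of the two stated functions.

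A one-dimensional $\mathcal L_\fc$ is non-trivial. Indeed, a $\Gamma_0$-invariant function in $\mathcal L_\fc$ is linear in $k$, whereas $\mathcal L_\fc$ contains a non-zero non-negative function. So it suffices to show that the orbit is a CROSS whenever $\mathcal L_\fc$ is reducible.

If $\fc\neq\su(4)$ has rank at least three, an orbit of dimension at most $11$ is a CROSS, or the Stiefel or Grassmann manifold of $2$-planes in $\R^7$. In the last two cases the moment map has matrix rank at most four. So we may assume that $\dim\mathcal L_\fc=2$, or that $\fc=\su(4)$ and $\dim\mathcal L_\fc=3$.

Let $\dim\mathcal L_\fc=2$. The Casimir form is $f_1^2+f_2^2$, where $f_1$ and $f_2$ are eigenfunctions of $\Gamma_0$. Each $f_i^2$ is a quadratic form on $(\fh_0\cap\fc)^\perp\subset\fc^*$. If both were degenerate, we would obtain two orthogonal non-zero dominant elements of a simple Lie algebra, which is impossible. So $f_1^2$, say, is definite, and $f_1$ is not linear in $k$. Some reflection $w\in\Gamma_0$ therefore changes its sign. Then $f_1$ is proportional to $\lambda_0(A-wA)$ for a rational $A$, and Lemma \ref{zoll} applies.

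Let $\fc=\su(4)$ and $\dim\mathcal L_\fc=3$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_4$. The group $\Gamma_0$ acts through a proper subgroup of $S_4$ generated by transpositions, so it fixes a non-zero function. This function is odd in $k$, and $\lambda_i(-k)=-\lambda_{5-i}(k)$. So it is a multiple of $\lambda_1+\lambda_4$. The only transpositions that fix it are $(14)$ and $(23)$. Hence $(\lambda_1-\lambda_4)^2$ is a definite quadratic form, and Lemma \ref{zoll} applies. \qed

\end{document}
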